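\documentclass[12pt]{amsart}
\usepackage[margin=72pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}^{c}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of global rigidity]{A short proof of global rigidity for partially hyperbolic abelian actions with 1-dimensional center}
\author{Claude}
\date{Autonomous unpublished manuscript}

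\begin{document}

\begin{abstract}
We give a short proof of Sandfeldt's theorem that a higher rank abelian action on a $2$-step nilmanifold with $1$-dimensional derived group is smoothly affine, provided that one element is partially hyperbolic with $1$-dimensional center and quasi-isometric strong foliations. A commutator estimate replaces the ergodic theory of the center direction. An approximation argument replaces the regularity theory of higher rank Anosov actions. Only classical results are quoted.
\end{abstract}

\maketitle

\section{Introduction}

A single Anosov diffeomorphism has many smoothly distinct perturbations, while a large commuting family of them tends to have none. Local results of this kind were proved by Katok and Lewis \cite{KL} and by Katok and Spatzier \cite{KS97}. On nilmanifolds the global problem was settled, after work of Rodriguez Hertz \cite{RH}, by Fisher, Kalinin and Spatzier \cite{FKS} and by Rodriguez Hertz and Wang \cite{RHW}: a higher rank $\Z^k$-action with an Anosov element is smoothly conjugate to an affine action. These proofs start from the Franks--Manning conjugacy.

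A partially hyperbolic element provides no such conjugacy. Sandfeldt \cite{Sa} nevertheless proved global rigidity on a class of nilmanifolds that carry no Anosov diffeomorphisms. His work has applications to centralizers \cite{Sa} and to lattice actions \cite{LS}. The proof in \cite{Sa}, the only one we know of, is long and draws on several deep theories. Our purpose is to give a short one.

\subsection{Global rigidity of partially hyperbolic actions}

The terms in the following statement are defined in Section \ref{S:background}.

\begin{mainTheorem}[Sandfeldt]\label{T:main}
Let $X=\Gamma\backslash G$, where $G$ is a simply connected $2$-step nilpotent Lie group with $\dim[G,G]=1$ and $\Gamma$ is a lattice. Let $\alpha$ be a higher rank $C^\infty$ action of $\Z^k$ on $X$. Suppose that some $f=\alpha^{\n_0}$ is partially hyperbolic, and that
\begin{enumerate}[label=(\roman*)]
\item its center bundle is $1$-dimensional,
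\item its stable and unstable foliations are quasi-isometric in the universal cover.
\end{enumerate}
Then $\alpha$ is $C^\infty$-conjugate to an action by affine maps of $X$.
\end{mainTheorem}

\begin{remark}
These are exactly the hypotheses of the main theorem of \cite{Sa}. No invariant volume is assumed, the linearization may have Jordan blocks, and $G$ may have an abelian direct factor.
\end{remark}

\begin{remark}
The proof in \cite{Sa} uses the structure of measures of maximal entropy \cite{HHTU}, a version of the invariance principle \cite{AV}, regularity for cohomological equations \cite{Wi}, exponential mixing on nilmanifolds \cite{GS}, the main analytic argument of \cite{RHW}, Journ\'e's lemma and the solution of Hilbert's fifth problem. We use none of these, and no result of \cite{Sa}. Apart from textbook facts, what we quote is stated in Section \ref{S:background}.
\end{remark}

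\subsection{Description of the proof}

We keep the three steps of \cite{Sa}, and indicate in each what is borrowed.

\subsubsection{Step 1}
Franks' construction \cite{Fr} gives a semiconjugacy from $f$ to a toral automorphism. As in \cite{Sa}, and in the spirit of \cite{Br,Ha}, quasi-isometry shows that its fibers are center circles, and that stable and unstable translations of the torus lift to homeomorphisms $\eta_v$ of $X$. We then observe that the commutator of $\eta_{jv}$ and $\eta_{jw}$ winds $j^2\omega(v,w)+O(j)$ times around every fiber, where $\omega$ is the bracket of $G$. This comparison of area with perimeter, familiar from the Milnor--Wood inequality, gives accessibility at once.

\subsubsection{Step 2}
The same estimate shows that the directions belonging to a single Weyl chamber wall already suffice to travel around every fiber, and that there are two such walls. Elements near such a wall therefore distort the fibers at most polynomially. Two walls span $\R^k$, so the whole action does. This argument (Proposition \ref{P:center}) replaces Sections 5 and 6 of \cite{Sa}. The use of walls to find nearly isometric elements goes back to \cite{KS97}, and accessibility by subfamilies of foliations is central in \cite{DSVX}. A related conclusion for conservative actions appears in \cite{DX}. Next, following \cite{Sa} and the method of Spatzier and Vinhage \cite{SV}, we show that the $\eta_v$ generate a copy of $G$. This gives a bi-H\"older conjugacy to an affine action.

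\subsubsection{Step 3}
The idea that fast mixing beats slow growth near a wall is due to \cite{FKS}. The idea of treating one component of the conjugacy on stable leaves, and showing that it is a submersion, is due to \cite{RHW}. We implement both with one fact: orbit segments of length $j$ connect any two points, up to an error exponentially small in $j$. This yields smooth approximations of the component, and also its nondegeneracy. No smooth invariant measure is needed. We also never cross a wall. Instead we pass to smaller and smaller subfoliations of the stable foliation of $f$.

\subsection{Outline of paper}

Section \ref{S:background} fixes notation. Step 1 is Section \ref{S:fibration}, Step 2 is Sections \ref{S:center} and \ref{S:algebraic}, and Step 3 is Section \ref{S:smooth}. Theorem \ref{T:main} is proved in Section \ref{S:proof}. Appendix \ref{S:appendix} proves three lemmas that concern only the algebraic model.

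\section{Background and definitions}\label{S:background}

We fix a left-invariant Riemannian metric on $G$, and use the same symbol for an object on $X$ and its lift to $G$. Positive constants $b,c,C$ may change from line to line, and $\asymp$ denotes equality up to a bounded factor.

\subsection{Partially hyperbolic diffeomorphisms}

As in \cite{Sa}, partial hyperbolicity is meant in the absolute sense. There are a continuous invariant splitting $TX=E^s\oplus E^c\oplus E^u$ and numbers $0<\lambda<\hat\lambda<1<\hat\mu<\mu$ such that, for unit vectors $v^\sigma\in E^\sigma$ and $j\ge0$,
\[
\norm{Df^jv^s}\le C\lambda^j,\qquad c\hat\lambda^j\le\norm{Df^jv^c}\le C\hat\mu^j,\qquad \norm{Df^jv^u}\ge c\mu^j .
\]
The three bundles are H\"older continuous. The bundles $E^s$ and $E^u$ are tangent to foliations $W^s$ and $W^u$, whose local leaves are $C^\infty$ discs depending continuously on the base point in the $C^\infty$ topology \cite{BP,HPS}. A diffeomorphism commuting with $f$ preserves these foliations. Hypothesis (ii) says that the leaf distances satisfy $\dist_\sigma\le C\dist$ on every leaf of $W^\sigma$ in $G$, for $\sigma=s,u$. The hypotheses are symmetric under $f\mapsto f^{-1}$.

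A \textbf{center arc} is a $C^1$ arc $I$ tangent to $E^c$, and $|I|$ is its length. By Peano's theorem there is one through each point. Since $E^c$ is uniformly continuous,
\begin{equation}\label{E:short}
|I|\le 2\dist(x,y)\quad\text{if $I$ has endpoints $x,y$ and small enough diameter.}
\end{equation}

\subsection{Nilmanifolds and higher rank actions}

In exponential coordinates $G=V\times\R$, with $V=\R^d$ and
\[
(v,t)(v',t')=\bigl(v+v',\,t+t'+\tfrac12\omega(v,v')\bigr)
\]
for an alternating form $\omega\ne0$. Let $\pi:G\to V$ be the projection. We choose the coordinates so that $\pi(\Gamma)=\Z^d$ and $\Gamma\cap[G,G]$ is generated by $\zeta=(0,1)$. Then $\omega$ is integral on $\Z^d$, so $\ker\omega$ is a proper rational subspace. Every automorphism of $\Gamma$ extends to an automorphism of $G$ \cite{Ra}, which has the form
\[
L(v,t)=(Bv,\pm t+\ell(v)),\qquad B\in{\rm GL}(d,\Z),\quad B^*\omega=\pm\omega,\quad \ell\text{ linear}.
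\]
An \textbf{affine map} of $X$ is one induced by $x\mapsto L(x)h$, with $L$ as above and $h\in G$.

Let $\rho:\Z^k\to{\rm GL}(d,\Z)$ be the action induced by $\alpha$ on $\pi(\Gamma)$, and put $A=\rho(\n_0)$. The action $\alpha$ is \textbf{higher rank} if its linearization has no algebraic factor of positive dimension on which it is virtually cyclic. We only use this for toral factors: if $U\subsetneq V$ is a rational $\rho$-invariant subspace, then the group induced by $\rho$ on $V/U$ is not virtually cyclic.

Write $V=\bigoplus V_\chi$, where the \textbf{exponents} $\chi$ are linear forms on $\R^k$ and all eigenvalues of $\rho(\n)|V_\chi$ have modulus $e^{\chi(\n)}$. Simultaneous triangularization gives
\begin{equation}\label{E:lyap}
\norm{\rho(\n)|V_\chi}\le C(1+|\n|)^de^{\chi(\n)}.
\end{equation}
Since $\rho$ preserves $\omega$ up to sign,
\begin{equation}\label{E:orth}
\omega(V_\chi,V_{\chi'})=0\quad\text{unless }\chi+\chi'=0.
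\end{equation}
Let $V=V^s\oplus V^0\oplus V^u$ be the splitting according to the sign of $\chi(\n_0)$. Lemma \ref{L:franks} will show that $V^0=0$, and we assume this for the rest of this subsection. The \textbf{walls} $\Sigma_1,\dots,\Sigma_q$ are the distinct hyperplanes $\ker\chi$. Put
\[
V_i=\bigoplus_{\ker\chi=\Sigma_i}V_\chi,\qquad V_i^s=V_i\cap V^s,\qquad V_i^u=V_i\cap V^u .
\]
The exponents occurring in any one $V_i^\sigma$ are positive multiples of each other.

The next three lemmas are proved in Appendix \ref{S:appendix}.

\begin{lemma}\label{L:rank}
If $\bt\in\R^k$ lies on at most one wall, then $S(\bt)=\bigoplus_{\chi(\bt)<0}V_\chi$ is contained in no proper rational subspace. Consequently, $\bigoplus_{j\ne i}V_j$ has dense image in $\T^d$ for every $i$, and $\omega$ is nonzero on at least two of the spaces $V_i$.
\end{lemma}

In the other two, $X_0=\Gamma_0\backslash G$ for a lattice $\Gamma_0$ normalized in the same way as $\Gamma$.

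\begin{lemma}\label{L:connect}
Let $\bt$ lie on at most one wall and let $S=S(\bt)$. There is $\kappa>0$ such that the following holds for all large $R$. Let $a$ be a homeomorphism of $X_0$ preserving Haar measure. Suppose that $a(x\cdot(v,0))=a(x)\cdot(Bv,0)$ for $v\in S$, where $B:S\to S$ is linear and $\norm B\le R^{-2}$. Then for all $x,y\in X_0$ there is $z$ with $\dist(z,x)\le R^{-\kappa}$ and $\dist(az,y)\le R^{-\kappa}$.
\end{lemma}

\begin{lemma}\label{L:elliptic}
Let $Y_1,\dots,Y_d$ be a basis of $V$, viewed as left-invariant vector fields. If $u$ is a function on $X_0$ such that $Y_l^mu$ exists and is continuous for all $l$ and all $m\ge0$, then $u$ is $C^\infty$.
\end{lemma}

\subsection{Classical tools}

For functions on a closed disc and $0<l<r$ we have the interpolation inequality
\begin{equation}\label{E:interp}
\norm u_{C^l}\le C\norm u_{C^0}^{1-l/r}\norm u_{C^r}^{l/r}.
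\end{equation}
If $\mathcal L$ is an elliptic operator of order $m$ with smooth coefficients on a closed manifold and $u,\mathcal Lu\in L^2$, then $u$ lies in the Sobolev space $H^m$.

An increasing homeomorphism of $\R$ commuting with the unit translation has a \textbf{translation number}. This number depends continuously on the map, is invariant under conjugation by such maps, is additive on commuting maps, and vanishes exactly when there is a fixed point. H\"older's theorem states that a group acting freely on $\R$ by homeomorphisms is abelian. See \cite{Gh} for these facts.

\section{The center fibration and accessibility}\label{S:fibration}

\subsection{The semiconjugacy}

A lift of $f$ has the form $F(x)=L(x)Q(x)$, where $L$ is an automorphism inducing $A$ and $Q:G\to G$ is smooth and $\Gamma$-invariant. Superscripts $s,u$ will denote components in $V^s,V^u$. Set
\[
\Phi=\pi+\varphi,\qquad \varphi=\sum_{j\ge0}A^{-j-1}(\pi Q)^u\circ F^j-\sum_{j\ge1}A^{j-1}(\pi Q)^s\circ F^{-j}.
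\]
The terms decay exponentially in $C^0$ and grow at most exponentially in $C^1$. Hence $\varphi$ is a H\"older function on $X$. We have $\Phi(\gamma x)=\pi(\gamma)+\Phi(x)$ for $\gamma\in\Gamma$, and $\Phi^\sigma\circ F=A\Phi^\sigma$ for $\sigma=s,u$.

\begin{lemma}\label{L:franks}
The matrix $A$ is hyperbolic, so $\Phi\circ F=A\Phi$. For $\sigma=s,u$, the map $\Phi$ sends $W^\sigma(x)$ homeomorphically onto $\Phi(x)+V^\sigma$. There is $\theta_0>0$ such that
\[
\dist_\sigma(x,y)\le C|\Phi x-\Phi y|^{\theta_0}\quad\text{if }y\in W^\sigma(x),\ |\Phi x-\Phi y|\le1 .
\]
Finally, $\limsup_j|A^jv|^{1/j}\ge\mu$ for every nonzero $v\in V^u$.
\end{lemma}

\begin{proof}
Let $y\in W^u(x)$, $y\neq x$, and write $(F^jx)^{-1}F^jy=(p_j,t_j)$. From $(p_{j+1},t_{j+1})=Q(F^jx)^{-1}L(p_j,t_j)Q(F^jy)$ we get
\[
p_{j+1}=Ap_j+O(1),\qquad |t_{j+1}|\le|t_j|+C(1+|p_j|).
\]
Hypothesis (ii) gives $|p_j|+|t_j|\ge c\mu^j$, so $\limsup|p_j|^{1/j}\ge\mu$. The component of $p_j$ in $V^s\oplus V^0$ grows at most polynomially, and $p_j^u=A^j(\Phi^uy-\Phi^ux)+O(1)$. Therefore
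\begin{equation}\label{E:growth}
\limsup_j|A^j(\Phi^uy-\Phi^ux)|^{1/j}\ge\mu .
\end{equation}
In particular $\Phi^u$ is injective on unstable leaves, and invariance of domain gives $\dim E^u\le\dim V^u$. Likewise $\dim E^s\le\dim V^s$. As $\dim E^s+\dim E^u=d$, both are equalities and $V^0=0$.

For $y\in W^u(x)$ the vectors $A^{-j}(\Phi y-\Phi x)$, $j\ge0$, are bounded. So $\Phi$ is an open injection of $W^u(x)$ into $\Phi(x)+V^u$. Let $\Lambda>1$ be a Lipschitz constant for $F^{\pm1}$. By compactness, $|\Phi x-\Phi y|\ge c$ whenever $1\le\dist_u(x,y)\le\Lambda$. Any two distinct points $x,y$ of a leaf are brought into this range by some $F^j$, and then $|A^j(\Phi x-\Phi y)|\ge c$. If $\dist_u(x,y)\le1$, we can take $0\le j\le C(1+|\log\dist_u(x,y)|)$. If $\dist_u(x,y)\to\infty$, then $j\to-\infty$, and so $|\Phi x-\Phi y|\to\infty$ uniformly. These two statements give the H\"older bound. They also show that the injection is proper, hence onto. The last claim now follows from \eqref{E:growth}. For $\sigma=s$, use $f^{-1}$.
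\end{proof}

For $v\in V^\sigma$, let $\eta_vx$ be the point of $W^\sigma(x)$ with
\[
\Phi(\eta_vx)=\Phi(x)+v .
\]
By Lemma \ref{L:franks} and the continuity of the foliations, this defines continuous actions of $V^s$ and $V^u$ on $G$. They commute with $\Gamma$, and
\begin{equation}\label{E:holder}
\dist(x,\eta_vx)\le C|v|^{\theta_0}\qquad(|v|\le1).
\end{equation}

Let $g$ be any lift of $\alpha^\n$ and let $B=\rho(\n)$. We claim that
\begin{equation}\label{E:equiv}
\Phi\circ g-B\Phi\ \text{ is constant},\qquad g\eta_v=\eta_{Bv}\,g .
\end{equation}
Indeed, $u=\Phi\circ g-B\Phi$ is $\Gamma$-invariant, hence bounded. Since $gF=\gamma Fg$ for some $\gamma\in\Gamma$, we have $u\circ F=Au+\pi(\gamma)$. So $A^j(u(x)-u(y))$ is bounded over $j\in\Z$, and $u$ is constant. The second identity follows because $g$ preserves $W^s$ and $W^u$.

\subsection{The fibers}

\begin{lemma}\label{L:fibers}
Each fiber $\Phi^{-1}(p)\subset G$ is an embedded $C^1$ line tangent to $E^c$.
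\end{lemma}

\begin{proof}
If $x$ and $y$ are joined by a center arc, then $|A^j(\Phi y-\Phi x)|\le C\hat\mu^j$ for $j\ge0$. So $\Phi^ux=\Phi^uy$ by the last claim of Lemma \ref{L:franks}. Similarly $\Phi^sx=\Phi^sy$. Thus center arcs lie in fibers. The map
\[
V^s\times V^u\times\Phi^{-1}(p)\to G,\qquad(v,w,x)\mapsto\eta_v\eta_wx,
\]
is a homeomorphism, so the fiber is contractible. If $I$ is an open center arc in the fiber, the image of $V^s\times V^u\times I$ is open by invariance of domain. Hence $I$ is open in the fiber, which is therefore a contractible $1$-manifold.
\end{proof}

The stabilizer of a fiber in $\Gamma$ is generated by $\zeta$, so the fiber covers a circle in $X$, called a \textbf{center circle}. We order each fiber so that $x<\zeta x$, and write $[x,y]$ for its arcs. The maps $\eta_v$ permute the fibers and commute with $\zeta$, so they preserve the order. For a map $h$ permuting the fibers, $\Lip(h)$ is its Lipschitz constant along fibers with respect to arc length. The next lemma is a standard distortion estimate (compare \cite{PSW}).

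\begin{lemma}\label{L:lip}
For $v\in V^s\cup V^u$ we have $\Lip(\eta_v)\le C(1+|v|)^C$. In particular, the lengths of the center circles lie between two positive constants.
\end{lemma}

\begin{proof}
By symmetry let $v\in V^s$. Since $\eta_v=F^{-j}\eta_{A^jv}F^j$, and $|A^jv|\le1$ for some $j=O(\log(2+|v|))$, it suffices to treat $|v|\le1$. Then $\dist(F^jx,F^j\eta_vx)\le C\lambda^j$ for all $x$.

Let $I$ be a center arc, and put $I'=\eta_vI$ and $l_j=\max(|F^jI|,|F^jI'|)$. By subdividing, we may assume that $l_0$ is as small as we wish. Fix $\beta\in(\lambda,\hat\lambda)$. Since $l_j\ge c\hat\lambda^jl_0$, there is a first $m$ with $l_m\ge\beta^m$, and $m\to\infty$ as $l_0\to0$. For $j\le m$ the set $F^j(I\cup I')$ has diameter $O(\beta^j)$. As $\log\norm{DF|E^c}$ is H\"older, $\norm{DF^m|E^c}$ varies by a bounded factor on $I\cup I'$. Hence $|I'|/|I|\asymp|F^mI'|/|F^mI|$. Corresponding endpoints of $F^mI$ and $F^mI'$ are at distance $O(\lambda^m)=o(l_m)$. By \eqref{E:short}, both arcs have length at least $l_m/4$ when $m$ is large. Thus $|I'|\asymp|I|$.

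Finally, any center circle is mapped onto any other by some $\eta_v\eta_w$ with $v,w$ bounded.
\end{proof}

\subsection{Accessibility}

For $v,w\in V^s\cup V^u$, the commutator
\[
c_{v,w}=\eta_{-w}\eta_{-v}\eta_w\eta_v
\]
preserves every fiber.

\begin{lemma}\label{L:area}
Fix $v\in V^s$ and $w\in V^u$. For integers $j\ge1$ we have $c_{jv,jw}x\in[\zeta^mx,\zeta^{m+1}x]$ for some $m=j^2\omega(v,w)+O(j)$, uniformly in $x$.
\end{lemma}

\begin{proof}
Put $\hat x=x\cdot(\varphi(x),0)$, so that $\pi(\hat x)=\Phi(x)$ and $\widehat{\gamma x}=\gamma\hat x$. The function $\hat x^{-1}\widehat{\eta_vx}$ is continuous and $\Gamma$-invariant, so it equals $(v,O(1))$. Multiplying $j$ such terms gives $\hat x^{-1}\widehat{\eta_{jv}x}=(jv,O(j))$. The same holds for $w$, $-v$ and $-w$. Hence $y=c_{jv,jw}x$ satisfies
\[
\hat x^{-1}\hat y=(jv,0)(jw,0)(-jv,0)(-jw,0)(0,O(j))=\bigl(0,\,j^2\omega(v,w)+O(j)\bigr).
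\]
On the other hand, $y\in[\zeta^mx,\zeta^{m+1}x]$ implies $\hat x^{-1}\hat y=(0,m+O(1))$, because center circles have bounded length.
\end{proof}

Suppose that $\omega(v,w)>0$. After replacing $v,w$ by large multiples, $c_{v,w}x\ge\zeta x$ for all $x$. By continuity in $s$,
\begin{equation}\label{E:cover}
[x,\zeta x]\subset\{c_{sv,sw}x:0\le s\le1\}\qquad\text{for every }x\in G.
\end{equation}
Such $v\in V^s$ and $w\in V^u$ exist, since $V^s$ and $V^u$ are isotropic by \eqref{E:orth}. In particular $f$ is accessible.

\section{Growth in the center direction}\label{S:center}

By Lemma \ref{L:rank} we may number the walls so that $\omega$ is nonzero on $V_1$ and on $V_2$. For $i=1,2$, fix $v_i\in V_i^s$ and $w_i\in V_i^u$ that satisfy $\omega(v_i,w_i)>0$ and \eqref{E:cover}.

\begin{proposition}\label{P:center}
For all $\n\in\Z^k$ we have $\Lip(\alpha^\n)\le C(1+|\n|)^C$.
\end{proposition}

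\begin{proof}
Let $g$ be a lift of $\alpha^\n$, let $B=\rho(\n)$, and let $i\in\{1,2\}$. The map $\alpha^\n$ sends each center circle onto a center circle, and these have comparable lengths. So each circle contains a point $x$ with $\norm{Dg|E^c(x)}\le C$. By \eqref{E:cover}, every point of that circle is $c_{sv_i,sw_i}x$ for some $s\in[0,1]$. By \eqref{E:equiv},
\[
g=c_{sBv_i,sBw_i}\circ g\circ c_{sv_i,sw_i}^{-1}.
\]
Lemma \ref{L:lip} now gives $\Lip(g)\le C(1+\norm{B|V_i})^C$. By \eqref{E:lyap}, this proves the claim for all $\n$ within distance $\sqrt k$ of $\Sigma_i$.

Since $\Sigma_1+\Sigma_2=\R^k$, every $\n\in\Z^k$ is a sum $\n_1+\n_2$ of integer vectors with $\dist(\n_i,\Sigma_i)\le\sqrt k$ and $|\n_i|\le C(1+|\n|)$. The claim follows.
\end{proof}

Let $N_i$ be the group of homeomorphisms of $G$ generated by the $\eta_v$ with $v\in V_i^s\cup V_i^u$.

\begin{lemma}\label{L:commute}
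If $i\ne j$, then $N_i$ commutes with $N_j$.
\end{lemma}

\begin{proof}
Let $v\in V_i^\sigma$ and $w\in V_j^{\sigma'}$. Since $\Sigma_i\ne\Sigma_j$, some $B=\rho(\n)$ contracts both spaces. Let $g$ be a lift of $\alpha^\n$, and let $I$ be the center arc between $x$ and $c_{v,w}x$. By \eqref{E:equiv}, $g^mI$ is contained in the path $s\mapsto c_{sB^mv,sB^mw}(g^mx)$, $0\le s\le1$. So \eqref{E:holder} and \eqref{E:short} give $|g^mI|\le Ce^{-bm}$. By Proposition \ref{P:center}, $|I|\le C(1+m)^Ce^{-bm}\to0$. Thus $c_{v,w}x=x$.
\end{proof}

\section{The homogeneous structure}\label{S:algebraic}

Let $N=N_1\cdots N_q$ be the group generated by all the $\eta_v$. There is a homomorphism $\Pi:N\to V$ with $\Phi\circ h=\Phi+\Pi(h)$, and $\Pi(N_i)=V_i$. Put $N^c=\ker\Pi$ and $N_i^c=N^c\cap N_i$. Then $N^c=N_1^c\cdots N_q^c$. By \eqref{E:cover}, each of $N_1^c$ and $N_2^c$ is transitive on every fiber.

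\begin{lemma}\label{L:tau}
The group $N^c$ is central in $N$. It is a one-parameter group $(\tau_t)_{t\in\R}$, with $\tau_1=\zeta$ and
\begin{equation}\label{E:heis}
c_{v,w}=\tau_{\omega(v,w)}\qquad(v\in V^s,\ w\in V^u).
\end{equation}
For $|t|\le1$, the center arc between $x$ and $\tau_tx$ has length $\asymp|t|$.
\end{lemma}

\begin{proof}
Each $h\in N_i^c$ commutes with $N_1^c$ or with $N_2^c$. So on any given fiber, $h$ is either the identity or has no fixed point. By H\"older's theorem $N_i^c$ is abelian, and hence so is $N^c$.

For $h\in N^c$, let $r(h,p)$ be the translation number of $h$ on $\Phi^{-1}(p)$, with $\zeta$ as the unit translation. It is $\Z^d$-periodic in $p$, and
\begin{equation}\label{E:rot}
r(h'hh'^{-1},\,p+\Pi(h'))=r(h,p)\qquad(h'\in N).
\end{equation}
Taking $h'=\eta_{-p^s}\eta_{-p^u}$ shows that $r(h,p)$ is continuous in $p$. If $h\in N_i^c$, then by Lemma \ref{L:commute} and \eqref{E:rot} it is invariant under translations of $p$ by $\bigoplus_{j\ne i}V_j$. By Lemma \ref{L:rank} it is constant in $p$. As $N^c$ is abelian, we obtain a homomorphism $r:N^c\to\R$, independent of the fiber.

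If $r(h)=0$, then $h$ has a fixed point on every fiber. It also commutes with $N_1^c$, so it is the identity. Thus $r$ is injective, and \eqref{E:rot} shows that $N^c$ is central. It follows that $c_{jv,jw}=c_{v,w}^{\,j^2}$, and Lemma \ref{L:area} gives $r(c_{v,w})=\omega(v,w)$. So $r$ is onto, and $\tau_t=r^{-1}(t)$ satisfies \eqref{E:heis}. The map $\zeta^{-1}\tau_1$ has a fixed point on every fiber and commutes with $N_1^c$, so $\tau_1=\zeta$.

By \eqref{E:heis} and Lemma \ref{L:lip}, $\Lip(\tau_t)\le C$ for $|t|\le1$. Also $\tau_tx$ is increasing in $t$. The $m$ arcs $\tau_{l/m}[x,\tau_{1/m}x]$, $0\le l<m$, tile $[x,\zeta x]$ and have comparable lengths. So each has length $\asymp1/m$, and the last claim follows by monotonicity.
\end{proof}

\begin{theorem}\label{T:holder}
There are an automorphism $\iota(v,t)=(v,t+\ell(v))$ of $G$ and a bi-H\"older homeomorphism $K:X_0=\iota(\Gamma)\backslash G\to X$ such that
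\[
K(x\cdot(v,0))=\eta_vK(x)\quad(v\in V^s\cup V^u),\qquad K(x\cdot(0,t))=\tau_tK(x).
\]
Each $a=K^{-1}\alpha^\n K$ is affine, and $a(x\cdot(v,0))=a(x)\cdot(\rho(\n)v,0)$ for all $v\in V$.
\end{theorem}

\begin{proof}
Every $h\in G$ can be written uniquely as $(v,0)(w,0)(0,t)$ with $v\in V^s$ and $w\in V^u$. Put $x*h=\tau_t\eta_w\eta_vx$. By Lemma \ref{L:tau} the maps $\eta,\tau$ satisfy the defining relations of $G$, so this is a continuous right action. It commutes with $\Gamma$. It is simply transitive, because $\Phi(x*h)=\Phi(x)+\pi(h)$ and $\tau$ is simply transitive on fibers.

Fix $x_0\in G$ and put $K(h)=x_0*h$. Define $\iota$ on $\Gamma$ by $\gamma x_0=K(\iota\gamma)$. Then $\gamma K(h)=K(\iota(\gamma)h)$, and $\iota$ is a homomorphism with $\pi\iota=\pi$ and $\iota\zeta=\zeta$. So $\gamma^{-1}\iota(\gamma)=(0,\ell(\pi\gamma))$ for a linear form $\ell$, and $\iota$ extends to $G$ as stated. The map $K$ descends to a continuous bijection $X_0\to X$, which is a homeomorphism by compactness.

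Let $g$ be a lift of $\alpha^\n$ and let $B=\rho(\n)$. Consider the automorphism $\hat B(v,t)=(Bv,\pm t)$, where $B^*\omega=\pm\omega$. By \eqref{E:equiv}, the identity $g(x*h)=g(x)*\hat B(h)$ holds for $h$ in $V^s\cup V^u$. These generate $G$, so it holds for all $h$. Hence $K^{-1}gK(h)=h_0\hat B(h)=L(h)h_0$ for some $h_0\in G$, where $L=h_0\hat B(\cdot)h_0^{-1}$. This map descends to $X_0$, so $L$ preserves $\iota(\Gamma)$. This proves the claims about $a$.

Finally, let $y=x*h$ with $h=(v,0)(w,0)(0,t)$ small. By \eqref{E:holder} and Lemma \ref{L:tau}, $\dist(x,y)\le C(|v|^{\theta_0}+|w|^{\theta_0}+|t|)$. So $K$ is H\"older. Conversely, $v+w=\Phi y-\Phi x$ is bounded by a positive power of $\dist(x,y)$, up to a constant. By \eqref{E:holder}, so is $\dist(\eta_w\eta_vx,y)$. This last distance is $\asymp|t|$ by \eqref{E:short} and Lemma \ref{L:tau}. So $K^{-1}$ is H\"older.
\end{proof}

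Two consequences will be used below. The map $(v,x)\mapsto\eta_vx$ is H\"older on bounded sets of $v$, and all the $\eta_v$ preserve the probability measure $\nu=K_*(\text{Haar})$.

\section{Smoothness of the conjugacy along stable leaves}\label{S:smooth}

In this section $E\ne0$ is a sum of some of the spaces $V_i^s$, and $W_E(z)=\{\eta_vz:v\in E\}$. The foliation $W_E$ is $\alpha$-invariant, but a priori its leaves are only topological manifolds.

\begin{definition}
We call $E$ \textbf{regular} if the local leaves of $W_E$ are smooth discs depending continuously on the base point in the $C^\infty$ topology. That is, near each point there are smooth coordinates in which a neighborhood of $z$ in $W_E(z)$ is parametrized by
\[
\psi_z(\xi)=z+(\xi,k_z(\xi)),\qquad \xi\in D,\quad k_z(0)=0,
\]
where $D\subset\R^{\dim E}$ is a closed disc centered at $0$ and $z\mapsto k_z\in C^\infty(D)$ is continuous.

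Write $E=V_i^s\oplus E'$, where $V_i^s\neq0$ and $E'$ is the sum of the other summands. We call $V_i^s$ \textbf{exposed} in $E$ if there is $\bt\in\Sigma_i$ at which all exponents of $E'$ are negative.
\end{definition}

The space $V^s$ is regular, by the stable manifold theorem. If $E$ has one summand, that summand is exposed. If $E$ has several, then at least two are exposed. To see this, represent each summand $V_j^s$ by the positive multiple $\chi_j$ of its exponents with $\chi_j(\n_0)=-1$. These points are distinct, so their convex hull has at least two vertices. For a vertex $\chi_i$, choose $\bt'$ with $\chi_i(\bt')>\chi_j(\bt')$ for all $j\ne i$, and take $\bt=\bt'+\chi_i(\bt')\n_0$.

\subsection{Elements close to a wall}

\begin{lemma}\label{L:choice}
Let $V_i^s$ be exposed in $E$ and let $\varepsilon>0$. There are $\n\in\Z^k$ and $\delta\in(0,1)$ such that $g=\alpha^\n$ and $B=\rho(\n)$ satisfy:
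\begin{enumerate}[label=(\alph*)]
\item $\norm{B|E}<1$ and $\norm{B^{-1}|V_i^s}\le\delta^{-\varepsilon}$;
\item for all $x,y\in X$ and $j\ge1$ there is $z$ with $\dist(z,x)\le\delta^j$ and $\dist(g^jz,y)\le\delta^j$.
\end{enumerate}
If $E$ is regular, we can also arrange that
\begin{enumerate}[label=(\alph*),resume]
\item $\norm{Dg|TW_E}\le\frac12$, and the derivatives of $g^j\circ\psi_z$ of each order are bounded uniformly in $j\geq0$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\bt\in\Sigma_i$ as in the definition, perturbed so that it lies on no other wall. Then $E'\subset S=S(\bt)$. For large $T$, choose $\n$ within distance $\sqrt k$ of $T\bt+\sqrt T\n_0$. By \eqref{E:lyap},
\[
\norm{B|S}\le e^{-bT},\qquad\norm{B|V_i^s}\le e^{-b\sqrt T},\qquad\norm{B^{-1}|V_i^s}\le e^{C\sqrt T},
\]
with $b,C$ independent of $T$. Apply Lemma \ref{L:connect} to $K^{-1}g^jK$ with $R=e^{bTj/2}$. Since $K$ is H\"older, we get (b) with $\delta=e^{-cT}$, where $c$ is independent of $T$. Then (a) holds once $T$ is large. Both properties persist when $(\n,\delta)$ is replaced by $(m\n,\delta^m)$.

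Now let $E$ be regular. Put $a_j=\sup\norm{Dg^j|TW_E}$ and $\Lambda=\lim a_j^{1/j}$, and fix $\Lambda_1>\max(1,\Lambda)$. We differentiate along leaves using their Levi-Civita connections. By the chain rule, the second leafwise derivative of $g^j$ is at most $C\sum_{l<j}a_{j-1-l}a_l^2\le C\Lambda_1^{2j}$. On the other hand, by (a), \eqref{E:holder} and \eqref{E:equiv}, $g^j$ maps each leafwise geodesic segment of length $1$ to a curve of diameter at most $Ce^{-b'j}$, for some $b'>0$. Embed $X$ in a Euclidean space and apply \eqref{E:interp} to these curves, with $l=1$ and $r=2$. This gives $a_j\le Ce^{-b'j/2}\Lambda_1^j$. Thus $\Lambda\le e^{-b'/2}\max(1,\Lambda)$, which forces $\Lambda<1$. After passing to a multiple of $\n$ we have $a_1\le\frac12$.

Let $b_{j,r}$ be the supremum norm of the $r$-th leafwise derivative of $g^j\circ\psi_z$. The chain rule gives $b_{j+1,r}\le\frac12b_{j,r}+P_r(b_{j,1},\dots,b_{j,r-1})$, with polynomials $P_r$ independent of $j$ and $z$. Induction on $r$ gives (c).
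\end{proof}

\subsection{Smoothness of an exposed component}

\begin{proposition}\label{P:smooth}
Let $E=V_i^s\oplus E'$ be regular with $V_i^s$ exposed, and let $P:V\to V_i^s$ be the projection along the other spaces $V_j^\sigma$. Then $P\Phi$ is a $C^\infty$ submersion on each leaf of $W_E$, and its leafwise derivatives of all orders are continuous on $X$. If $E'\ne0$, then $E'$ is regular.
\end{proposition}

\begin{proof}
We use finitely many charts, which we shrink when needed. Define $h_z:D\to E$ by $h_z=\Phi\circ\psi_z-\Phi(z)$, so that $\psi_z(\xi)=\eta_{h_z(\xi)}z$. For $y\in X$ and $v\in E$, put
\[
\Delta(y,v)=\pi(\eta_vy)-\pi(y)=v+\varphi(y)-\varphi(\eta_vy).
\]
Since $\eta_v$ preserves $\nu$,
\begin{equation}\label{E:mean}
\int_X\Delta(y,v)\,d\nu(y)=v .
\end{equation}

\emph{H\"older dependence.} The maps $h_z$ are continuous injections that fix $0$ and depend continuously on $z$. So their images contain a fixed ball about $0$. For small $\xi$ and nearby $x,z$, we therefore have $\eta_{h_x(\xi)}z=\psi_z(\xi')$ for some $\xi'\in D$. As $\eta$ is H\"older, the distance from $\psi_z(\xi')$ to $\psi_x(\xi)$ is bounded by a positive power of $\dist(x,z)$, up to a constant. Comparing first coordinates gives the same bound for $|\xi-\xi'|$, and hence for $|\psi_z(\xi)-\psi_x(\xi)|$. The maps $\Phi$ and $\Delta$ are H\"older too. So, after shrinking $D$, there is $\theta>0$ such that
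\begin{gather}
\norm{\psi_z-\psi_x}_{C^0}+\norm{h_z-h_x}_{C^0}\le C\dist(x,z)^\theta,\label{E:h1}\\
\norm{\Delta(y',Mh_z)-\Delta(y,Mh_x)}_{C^0}\le C\bigl(\dist(y,y')+\dist(x,z)\bigr)^\theta\label{E:h2}
\end{gather}
for every linear $M:E\to E$ with $\norm M\le1$. With $\theta$ now fixed, take $g,B,\delta$ from Lemma \ref{L:choice} for $\varepsilon=\theta/3$. We write $g$ also for a lift.

\emph{Smoothness.} By \eqref{E:equiv},
\[
\Delta(g^jz,B^jh_z(\xi))=\pi(g^j\psi_z(\xi))-\pi(g^jz).
\]
By (c), these functions of $\xi$ lie in a convex set $\mathcal K=\{u:\norm u_{C^r}\le C_r\text{ for all }r\}$ that does not depend on $j$ or $z$. Fix $x$ and a large $j$. For any $y\in X$, choose $z$ as in (b). Then \eqref{E:h2} shows that the function $\Delta(y,B^jh_x)$ is within $C\delta^{\theta j}$ of $\mathcal K$ in the $C^0$ norm. Since $\mathcal K$ is convex, the same is true of its average over $y$. By \eqref{E:mean}, that average is $B^jh_x$.

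Now apply $B^{-j}P$ and use (a). We obtain smooth functions $u_j$ with
\[
\norm{Ph_x-u_j}_{C^0}\le C\delta^{2\theta j/3},\qquad\norm{u_j}_{C^r}\le C_r'\,\delta^{-\theta j/3}\quad\text{for all }r.
\]
By \eqref{E:interp} with $r=3l$, we get $\norm{u_{j+1}-u_j}_{C^l}\le C_l''\,\delta^{\theta j/3}$. So $Ph_x$ is $C^\infty$, with bounds uniform in $x$. By \eqref{E:h1} and \eqref{E:interp}, the map $x\mapsto Ph_x$ is continuous into $C^\infty(D)$. For the same reason, $x\mapsto Ph_x$ and $x\mapsto\psi_x$ are $\theta/2$-H\"older into $C^1(D)$.

\emph{Nondegeneracy.} Let $J(z)\geq0$ be the radius of the largest ball about $0$ in $V_i^s$ contained in the image of the unit ball of $T_zW_E$ under the leafwise derivative of $P\Phi$. This is a singular value of that derivative, so $J$ is a $\theta/2$-H\"older function on $X$. Since $P\Phi$ maps each leaf onto $V_i^s$, Sard's theorem gives a point $x$ with $J(x)>0$. Differentiating $P\Phi\circ g^j=B^jP\Phi+\text{const}$ and using (a) and (c), we find $J(g^jz)\ge\delta^{\theta j/3}J(z)$. Given $y\in X$, choose $z$ as in (b). For large $j$,
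\[
J(y)\ge J(g^jz)-C\delta^{\theta j/2}\ge\tfrac12J(x)\,\delta^{\theta j/3}-C\delta^{\theta j/2}>0 .
\]
So $P\Phi$ is a leafwise submersion.

Finally, $W_{E'}(z)$ coincides near $z$ with $\psi_z(\{Ph_z=0\})$. The implicit function theorem, with $z$ as a continuous parameter, shows that $E'$ is regular.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The automorphism $\iota$ identifies $X$ with $X_0$ and matches their affine maps. By Theorem \ref{T:holder}, it remains to show that $K$ is a $C^\infty$ diffeomorphism.

Fix $i$ with $V_i^s\ne0$. Starting from $V^s$, remove exposed summands other than $V_i^s$, one at a time, until only $V_i^s$ is left. By Proposition \ref{P:smooth}, every space obtained in this way is regular. For $E=V_i^s$, the proposition says that $h_z$ is a local diffeomorphism depending continuously on $z$ in the $C^\infty$ topology. So $\eta_vz=\psi_z(h_z^{-1}(v))$ is smooth in $v\in V_i^s$ near $0$, with derivatives continuous in $z$. Replacing $\n_0$ by $-\n_0$ gives the same for each $V_i^u$. Choose a basis of $V$ from the spaces $V_i^\sigma$. Then $\phi\circ K$ satisfies the hypothesis of Lemma \ref{L:elliptic} for every $\phi\in C^\infty(X)$. Hence $K$ is $C^\infty$.

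Identify the tangent spaces of $X_0$ with $V^s\oplus\R\oplus V^u$ by left-invariant fields. Then $DK$ maps the three summands into $E^s$, $E^c$ and $E^u$, respectively. It is injective on $\R$ by the last claim of Lemma \ref{L:tau}. Let $0\ne Y\in V^s$. Remove exposed summands from $V^s$ until we reach a regular space $E\ni Y$ with an exposed summand whose projection $P$ satisfies $PY\ne0$. The smooth curve $s\mapsto\eta_{sY}z$ lies in $W_E(z)$. The map $P\Phi$ is smooth on this leaf, and its derivative along the curve is $PY\neq 0$. So $DK(Y)\ne0$. The same argument applies to $V^u$. Thus $DK$ is invertible everywhere, and the homeomorphism $K$ is a diffeomorphism.
\end{proof}

\appendix

\section{Three lemmas on the algebraic model}\label{S:appendix}

The first lemma is standard; compare \cite[Appendix A]{Sa}. The second is a weak form of exponential mixing (see \cite{GS}), which in our $2$-step setting follows from Katznelson's Diophantine argument \cite{Kz} and a Mautner-type argument. The third is a special case of a theorem of Katok and Spatzier \cite{KS94}. As in \cite{FM}, we prove it using only elliptic operators.

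Below, $Z$ is the vector field generating right translation by $(0,t)$, and norms without a subscript are $L^2$ norms. Left-invariant vector fields are skew-adjoint on $L^2(X_0)$.

\begin{proof}[Proof of Lemma \ref{L:rank}]
The smallest rational subspace containing $S(\bt)$ is $\rho$-invariant. If it is proper, enlarge it to a maximal proper rational invariant subspace $U$. The exponents on $V/U$ are nonnegative at $\bt$. Their sum with multiplicities is zero, because determinants are $\pm1$. So they all vanish at $\bt$, and hence they are proportional.

By maximality of $U$ and Schur's lemma, $\rho$ acts on $V/U$ by units of a number field. The exponents are the coordinates of the logarithmic embedding of these units. This embedding has finite kernel and discrete image, and here the image lies in a line. So the group induced on $V/U$ is virtually cyclic, a contradiction.

Taking $\bt$ on $\Sigma_i$ and on no other wall, we see that $\bigoplus_{j\ne i}V_j\supset S(\bt)$ lies in no proper rational subspace. So its image in $\T^d$ is dense. If $\omega$ vanished on every $V_j$ with $j\ne i$, then by \eqref{E:orth} this sum would lie in the proper rational subspace $\ker\omega$.
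\end{proof}

\begin{proof}[Proof of Lemma \ref{L:connect}]
By \eqref{E:orth} the space $S$ is isotropic. So the unitary operators $T_vu(x)=u(x\cdot(v,0))$, $v\in S$, form a commutative group. Since $S$ is a sum of Lyapunov spaces of integer matrices, it has a basis $(e_l)$ whose coordinates are algebraic integers. Put $M_R=\prod_l\frac1R\int_0^RT_{se_l}\,ds$. We claim that for some $\beta>0$ and all smooth $u$,
\begin{equation}\label{E:ergodic}
\Bigl\lVert M_Ru-\int u\Bigr\rVert\le CR^{-\beta}\norm u_{C^1}.
\end{equation}
Write $u=u_0+u'$, where $u_0$ is the average of $u$ along the flow of $Z$. It is a function on $\T^d$.

For $0\ne\xi\in\Z^d$, some $\langle\xi,e_l\rangle$ is nonzero, by Lemma \ref{L:rank}. It is an algebraic integer in a fixed number field, and its conjugates are $O(|\xi|)$. Its norm is a nonzero integer, so $|\langle\xi,e_l\rangle|\ge c|\xi|^{-p}$ for a fixed $p\ge1$. Hence $M_R$ multiplies the $\xi$-th Fourier coefficient of $u_0$ by a number of modulus at most $\min(1,C|\xi|^p/R)\le C|\xi|R^{-1/p}$. Parseval's identity gives \eqref{E:ergodic} for $u_0$.

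Next, $u'=Z\phi$ for $\phi(x)=\int_0^1t\,u'(x\cdot(0,t))\,dt$. By Lemma \ref{L:rank}, some basis vector $e=e_l$ lies outside $\ker\omega$. Choose $Y\in V$ with $\omega(Y,e)=1$. The group law gives $YT_{se}\phi=T_{se}(Y\phi+sZ\phi)$, so
\[
s\langle T_{se}u',u'\rangle=-\langle T_{se}\phi,Yu'\rangle-\langle T_{se}Y\phi,u'\rangle=O(\norm u_{C^1}^2).
\]
Therefore
\[
\norm{M_Ru'}^2\le\Bigl\lVert\frac1R\int_0^RT_{se}u'\,ds\Bigr\rVert^2\le C\,\frac{\log R}R\,\norm u_{C^1}^2 ,
\]
and \eqref{E:ergodic} follows.

Let $\delta=R^{-\kappa}$ with $0<\kappa<1$, and suppose that the image under $a$ of the $\delta$-ball about $x$ misses the $\delta$-ball about $y$. Take $u$ supported in the first ball, with $\int u=1$ and $\norm u_{C^1}\le C\delta^{-d-2}$. Suppose that $\dist(az,y)<\delta/2$, and let $v\in S$ with $|v|=O(R)$. Then $a(z\cdot(v,0))=a(z)\cdot(Bv,0)$ is within $\delta/2+O(1/R)<\delta$ of $y$. Hence $M_Ru(z)=0$. Such points $z$ form a set of measure at least $c\delta^{d+1}$, so \eqref{E:ergodic} gives
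\[
c\,\delta^{(d+1)/2}\le CR^{-\beta}\delta^{-d-2}.
\]
If $\kappa<2\beta/(3d+5)$, this fails for large $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:elliptic}]
The operators $\mathcal L_m=Z^{2m}+\sum_lY_l^{2m}$ are elliptic. So it suffices to show that $Z^mu\in L^2$ for all $m$.

Expand $u=\sum_{n\in\Z}u_n$ in a Fourier series along the periodic flow of $Z$. Since $Z$ is central, $Y_l^mu_n=(Y_l^mu)_n$. Hence $\mathcal L_mu_n\in L^2$ for all $m$, and $u_n$ is smooth. Choose basis vectors $Y,Y'$ with $[Y,Y']$ a nonzero multiple of $Z$. Then
\[
c|n|\norm{u_n}^2\le|\langle[Y,Y']u_n,u_n\rangle|\le2\norm{Yu_n}\norm{Y'u_n}.
\]
By the spectral theorem, $\norm{Yu_n}\le\norm{u_n}^{1-1/m}\norm{Y^mu_n}^{1/m}$, and likewise for $Y'$. It follows that
\[
(c|n|/2)^m\norm{u_n}^2\le\norm{Y^mu}\norm{Y'^mu}\qquad\text{for all }m\geq1.
\]
So $\norm{u_n}$ decays faster than any power of $|n|$, as required.
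\end{proof}

\end{document}
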